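\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Hm}{\mathcal{H}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PHI}{\mathbf{\Phi}}
\newcommand{\X}{\boldsymbol{\mathcal E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cc}{\subset\subset}
\newcommand{\exc}{\mathbf{exc}}
\newcommand{\dev}{\mathbf{dev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Singular sets and comparison with translates]{Dimensional estimates for singular sets of free boundaries by comparison with translates}
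\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of De Philippis and Maggi: for almost-minimizers of elliptic surface energies in a half-space of $\R^n$, the singular part of the free boundary has zero $\Hm^{n-3}$-measure. The proof compares a minimizer with its own translates, and it also yields the interior estimate of Schoen, Simon and Almgren.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DPM15}, De Philippis and Maggi developed a regularity theory for the free boundaries of anisotropic capillarity problems and showed that their singular sets are $\Hm^{n-2}$-negligible. In \cite[Theorem 1.5]{DPM17} they replaced $\Hm^{n-2}$ by $\Hm^{n-3}$, thus excluding singularities in $\R^3$. The purpose of this paper is to give a simpler proof of the latter result, which is restated as Theorem \ref{thm main} below.

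The corresponding interior estimate is due to Schoen, Simon and Almgren \cite{SSA77}. The proof in \cite{DPM17} follows their strategy, which is to bound the second fundamental form in $L^2$. The second variation gives such a bound when the singular set is already known to be small. To avoid a circular argument one shows, with the help of penalized problems, that the integrands for which the theorem holds form an open and closed family, and one starts from Gr\"uter's theorem on the area functional \cite{Gru87}. The same scheme was recently used for quasilinear Alt--Caffarelli problems in \cite{DRNY26}. We refer to \cite{DR26} for the present state of the interior theory.

Here we work with one integrand at a time. We need no continuity method, no curvature and no regularity beyond $C^1$. Nor do we assume any earlier estimate on singular sets, whereas \cite{DPM17} relies on those of \cite{SSA77,Gru87,DPM15}. From regularity theory we take only the $\e$-regularity theorem, compactness and the upper density bound. These are stated as (A), (B) and (C) below, and they are used in \cite{DPM17} as well.

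We begin by recalling the setting of \cite{DPM17}. Throughout, $n\ge3$ (for $n=2$ see Remark \ref{rmk plane}), $B_{x,r}$ is the open ball of center $x$ and radius $r$, and $B_r=B_{0,r}$. For $S\subset\R^n$ we write $\cl(S)$ for its closure, $I_r(S)$ for its open $r$-neighborhood, and $S^{x,r}=(S-x)/r$.

\begin{definition}[Regular elliptic integrands]
Let $A\subset\R^n$ be open, $\lambda\ge1$ and $\ell\ge0$. A function $\Phi:\cl(A)\times\R^n\to[0,\infty)$ belongs to $\X(A,\lambda,\ell)$ if each $\Phi(x,\cdot)$ is convex, positively one-homogeneous and of class $C^{2,1}$ on $\mathbf S^{n-1}$, and if
\begin{gather}
\nonumber
\lambda^{-1}\le\Phi(x,\nu)\le\lambda\,,\qquad
|\Phi(x,\nu)-\Phi(y,\nu)|+|\nabla\Phi(x,\nu)-\nabla\Phi(y,\nu)|\le\ell\,|x-y|\,,
\\ \nonumber
|\nabla\Phi(x,\nu)|+\|\nabla^2\Phi(x,\nu)\|+\frac{\|\nabla^2\Phi(x,\nu)-\nabla^2\Phi(x,\nu')\|}{|\nu-\nu'|}\le\lambda\,,
\\ \label{elliptic}
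\nabla^2\Phi(x,\nu)[e]\cdot e\ge\lambda^{-1}\,|e-(e\cdot\nu)\nu|^2\,,
\end{gather}
for all $x,y\in\cl(A)$, all distinct $\nu,\nu'\in\mathbf S^{n-1}$ and all $e\in\R^n$. Derivatives are taken in the second variable. The integrands in $\X_*(\lambda)=\X(\R^n,\lambda,0)$ do not depend on $x$.
\end{definition}

If $E$ has locally finite perimeter, reduced boundary $\pa^*E$ and outer normal $\nu_E$, its energy in a Borel set $G$ is
\[
\PHI(E;G)=\int_{G\cap\pa^*E}\Phi(x,\nu_E(x))\,d\Hm^{n-1}(x)\,.
\]

\begin{definition}[Almost-minimizers]
Let $A$ be open, let $H$ be an open half-space or $\R^n$, and let $\Phi\in\X(A\cap H,\lambda,\ell)$, $\Lambda\ge0$, $r_0\in(0,\infty]$. A set $E\subset H$ of locally finite perimeter in $A$ is a {\it $(\Lambda,r_0)$-minimizer of $\PHI$ in $(A,H)$} if
\[
\PHI(E;H\cap W)\le\PHI(F;H\cap W)+\Lambda\,|E\Delta F|
\]
for all open $W\cc A$ with $\diam(W)<2r_0$ and all $F\subset H$ with $E\Delta F\cc W$. We call $E$ an {\it entire minimizer of $\PHI$ in $H$} if, in addition, $\Phi\in\X_*(\lambda)$, $A=\R^n$, $\Lambda=0$ and $r_0=\infty$.
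\end{definition}

\begin{remark}
Up to a rigid motion there are two cases. In each of them we denote by $V$ the space of translations that preserve $H$:
\begin{align*}
&\text{\it interior case:}&&H=\R^n\,,&&V=\R^n\,;
\\
&\text{\it boundary case:}&&H=\{x_n>0\}\,,&&V=\pa H\,.
\end{align*}
\end{remark}

Given an almost-minimizer $E$, let $M_A(E)=A\cap\cl(H\cap\pa^*E)$. For the usual representative of $E$ this is $A\cap\cl(H\cap\pa E)$. The {\it regular set} $R_A(E)$ consists of those points of $M_A(E)$ near which $M_A(E)$ is a $C^1$-hypersurface whose boundary, if any, lies in $\pa H$. The {\it singular set} $\Sigma_A(E)=M_A(E)\setminus R_A(E)$ is closed in $A$. We omit the subscript $A$ when it is clear from the context. The {\it excess} of $E$ in $B_{x,r}\cc A$ is
\[
\exc^H(E,x,r)=\inf_{\nu\in\mathbf S^{n-1}}\frac1{r^{n-1}}\int_{B_{x,r}\cap H\cap\pa^*E}\frac{|\nu_E-\nu|^2}2\,d\Hm^{n-1}\,.
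\]
If $x\in A\setminus\Sigma_A(E)$, the excess tends to zero with $r$, by continuity of the normal. We shall use the following known facts.

\medskip

\noindent{\bf (A)} {\it $\e$-regularity.} There is $\e=\e(n,\lambda)>0$ with this property. If $\Phi\in\X(A\cap H,\lambda,\ell)$, $E$ is a $(\Lambda,r_0)$-minimizer of $\PHI$ in $(A,H)$, $x\in\Sigma_A(E)\cap V$, $r<r_0$ and $B_{x,2r}\subset A$, then
\[
\exc^H(E,x,r)+(\Lambda+\ell)\,r\ge\e\,.
\]
In the boundary case this is \cite[Theorem 3.1]{DPM15}. The interior case is classical; see \cite{Alm76,Bom82,SS82,DS02} and \cite[Section 3]{DPM15}.

\medskip

\noindent{\bf (B)} {\it Compactness.} Let $\Phi\in\X_*(\lambda)$, $\Lambda_h\to0$, $\ell_h\to0$ and $\rho_h\to\infty$. Let $\Phi_h\in\X(B_{\rho_h}\cap H,\lambda,\ell_h)$ satisfy $\Phi_h(0,\cdot)=\Phi$, and let $E_h$ be a $(\Lambda_h,\rho_h)$-minimizer of $\PHI_h$ in $(B_{\rho_h},H)$. Then, along a subsequence, $E_h$ converges in $L^1_\loc(\R^n)$ to an entire minimizer $E$ of $\PHI$ in $H$, and $\exc^H(E_h,x,r)\to\exc^H(E,x,r)$ for every $x$ and a.e.\ $r>0$. See \cite[Theorem 2.9 and (3.10)]{DPM15}.

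\medskip

\noindent{\bf (C)} {\it Upper density bound.} If $E$ is an entire minimizer, then $\Hm^{n-1}(B_{x,r}\cap H\cap\pa^*E)\le C(n,\lambda)\,r^{n-1}$ for all $x$ and $r$. This follows by comparison with $E\setminus B_{x,r}$; see \cite[(2.47)]{DPM15}.

\begin{theorem}\label{thm main}
Let $\Phi\in\X(A\cap H,\lambda,\ell)$. Every $(\Lambda,r_0)$-minimizer $E$ of $\PHI$ in $(A,H)$ satisfies
\[
\Hm^{n-3}(\Sigma_A(E)\cap V)=0\,.
\]
\end{theorem}

The boundary case is the theorem of \cite{DPM17}, and the interior case is the estimate of \cite{SSA77}. The argument below is to be read first in the interior case, and then in the boundary case. The two readings differ only in steps two and three of the proof of Lemma \ref{lemma rigidity}. These steps are needed only in the boundary case, and they use the interior case of Theorem \ref{thm main}.

As in \cite{DPM17}, a standard blow-up reduces Theorem \ref{thm main} to a special case.

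\begin{theorem}\label{thm entire}
If $E$ is an entire minimizer of $\PHI$ in $H$, then $\Hm^{n-3}(\Sigma(E)\cap V)=0$.
\end{theorem}

Fix $\Phi\in\X_*(\lambda)$. For a set $F$ of locally finite perimeter in $\R^n$ and a bounded open set $W$, we consider De Giorgi's {\it deviation from minimality} (see \cite{Giu84} for the case of perimeter),
\[
\dev(F;W)=\sup\big\{\PHI(F;W)-\PHI(G;W):\ F\Delta G\cc W\big\}\ge0\,,
\]
where $G$ ranges over sets of locally finite perimeter. The deviation depends on $F$ only through $F\cap W$, it increases with $W$, and
\begin{equation}\label{scaling}
\dev(F;W)=r^{n-1}\,\dev(F^{x,r};W^{x,r})\,.
\end{equation}
Since modifications of $F$ in disjoint open sets can be made simultaneously, we also have
\begin{equation}\label{superadditive}
\sum_{i=1}^N\dev(F;W_i)\le\dev(F;W)\qquad\text{if $W_1,\dots,W_N\subset W$ are open and disjoint.}
\end{equation}
Theorem \ref{thm entire} follows from an upper and a lower bound on the deviation of $E\cap(E+v)$.

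\begin{proposition}\label{prop upper}
Let $E$ be an entire minimizer of $\PHI$ in $H$, and let $\zeta\in C^\infty_c(\R^n)$ and $v\in V$ satisfy $|v|\sup|\nabla\zeta|\le1/4$. If $W\subset H$ is open and $\zeta=1$ on $W-v$, then
\[
\dev\big(E\cap(E+v);W\big)\le8\lambda\,|v|^2\int_{H\cap\pa^*E}|\nabla\zeta|^2\,d\Hm^{n-1}\,.
\]
\end{proposition}

\begin{proposition}\label{prop lower}
There are $\delta>0$ and finitely many vectors $v_1,\dots,v_m\in V$, depending only on $\Phi$ and $H$, such that every entire minimizer $E$ of $\PHI$ in $H$ satisfies
\[
\sum_{j=1}^m\dev\big(E\cap(E+r\,v_j);H\cap B_{x,r}\big)\ge\delta\,r^{n-1}\,,\qquad\forall\,x\in\Sigma(E)\cap V\,,\ r>0\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm entire}]
Let $K\subset\Sigma(E)\cap V$ be compact, let $N(r)$ be the largest number of disjoint balls of radius $r$ with centers in $K$, and set
\[
\theta=\limsup_{r\to0^+}\,N(r)\,r^{n-3}\,.
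\]
By maximality, $K$ is covered by $N(r)$ balls of radius $2r$. It is thus enough to show that $\theta=0$. We denote by $C$ constants depending only on $n$, $\lambda$, $\Phi$ and $H$.

Let $\zeta\in C^\infty_c(\R^n)$ be equal to $1$ near $K$. If $r$ is small, Proposition \ref{prop upper} applies with $W=H\cap I_r(K)$ and $v=r\,v_j$ for every $j$. Combining it with Proposition \ref{prop lower} and \eqref{superadditive} we get
\[
\delta\,N(r)\,r^{n-1}\le\sum_{j=1}^m\dev\big(E\cap(E+r\,v_j);H\cap I_r(K)\big)\le C\,r^2\int_{H\cap\pa^*E}|\nabla\zeta|^2\,d\Hm^{n-1}\,.
\]
Hence
\begin{equation}\label{capacity}
\theta\le C\int_{H\cap\pa^*E}|\nabla\zeta|^2\,d\Hm^{n-1}\qquad\text{whenever $\zeta\in C_c^\infty(\R^n)$ and $\zeta=1$ near $K$.}
\end{equation}
In particular, $\theta<\infty$. Now take $\zeta_r\in C^\infty_c(I_{2r}(K))$ with $\zeta_r=1$ on $I_r(K)$ and $|\nabla\zeta_r|\le2/r$. Since $I_{2r}(K)$ is covered by $N(r)$ balls of radius $4r$, (C) gives, for all small $r$,
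\[
\int_{H\cap\pa^*E}|\nabla\zeta_r|^2\,d\Hm^{n-1}\le C\,N(r)\,r^{n-3}\le C\,(\theta+1)\,.
\]
The gradient of $\zeta_r$ vanishes outside $I_{2r}(K)\setminus I_r(K)$, and these sets are disjoint for $r=2^{-i}$, $i\in\N$. Testing \eqref{capacity} with $\zeta=k^{-1}\sum_{i=k+1}^{2k}\zeta_{2^{-i}}$ we therefore find $\theta\le C(\theta+1)/k$ for all large $k$. Thus $\theta=0$.
\end{proof}

Section \ref{section proofs} contains the proofs of the two propositions and the blow-up argument. Two standard properties of the deviation are proved in the appendix.

We end with the ideas behind the propositions and their origin. Proposition \ref{prop upper} adapts a device of Savin and Valdinoci \cite{SV13}. A cut-off translation changes the energy of a minimizer only at second order, so the intersection of the minimizer with its translate cannot be improved by much. They used this to classify nonlocal minimal cones in the plane, and then estimated singular sets by dimension reduction; a quantitative version of their device is developed in \cite{CSV19}. Reduction to cones needs a monotonicity formula, which is not available for our energies. Instead, we make the translation as short as the radius of a packing of the singular set, and improve the intersection in all the balls of the packing at once.

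Proposition \ref{prop lower} says that such an improvement is always possible. If $E$ has non-parallel normals at two points $x$ and $y$, then $E\cap(E+x-y)$ has a corner at $x$, and cutting the corner saves energy. If no translation in $V$ produces a corner, then $E$ turns out to be flat. The use of compactness and packing parallels \cite[Lemmas 2.6 and 2.7]{DPM17}, with the deviation in place of the curvature. The averaging of cut-off functions above is the classical proof that sets of finite measure in codimension two have zero capacity \cite[Section 4.7.2]{EG92}.

\section{Proofs}\label{section proofs}

We use two elementary properties of an integrand $\Phi\in\X_*(\lambda)$. First, by \eqref{elliptic}, $\Phi$ is strictly convex along every line that misses the origin. Second, the formulas for the reduced boundaries of unions and intersections \cite[Theorem 16.3]{Mag12} give, for every open set $U$,
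\begin{equation}\label{submodular}
\PHI(E\cap F;U)+\PHI(E\cup F;U)\le\PHI(E;U)+\PHI(F;U)\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop upper}]
Choose a ball $B_\rho$ that contains $\spt\zeta$ and $\cl(W)$, and write $\PHI(F)$ for $\PHI(F;H\cap B_\rho)$. The maps $f_\pm(x)=x\pm\zeta(x)\,v$ are diffeomorphisms of $\R^n$. They equal the identity outside $\spt\zeta$, and they preserve $H$ because $v\in V$. Setting $E_\pm=f_\pm(E)$, we see that $E_\pm$, $E\cup E_+$ and $E\cap E_+$ are competitors for $E$ in $B_\rho$.

As $\nabla f_\pm=\mathrm{Id}\pm v\otimes\nabla\zeta$, the cofactor matrix $\cof\,\nabla f_\pm=(\det\nabla f_\pm)\,((\nabla f_\pm)^{-1})^*$ satisfies
\[
(\cof\,\nabla f_\pm)[\nu_E]=\nu_E\pm w\,,\qquad w=(v\cdot\nabla\zeta)\,\nu_E-(v\cdot\nu_E)\,\nabla\zeta\,.
\]
Here $|w|\le2|v||\nabla\zeta|\le1/2$. By homogeneity, $\|\nabla^2\Phi(\xi)\|\le2\lambda$ for $|\xi|\ge1/2$. The area formula \cite[Proposition 17.1]{Mag12} and Taylor's formula then give
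\begin{align*}
\PHI(E_+)+\PHI(E_-)-2\,\PHI(E)&=\int_{B_\rho\cap H\cap\pa^*E}\big(\Phi(\nu_E+w)+\Phi(\nu_E-w)-2\,\Phi(\nu_E)\big)\,d\Hm^{n-1}
\\
&\le8\lambda\,|v|^2\int_{H\cap\pa^*E}|\nabla\zeta|^2\,d\Hm^{n-1}=:\eta\,.
\end{align*}
By minimality, $\PHI(E\cup E_+)\ge\PHI(E)$ and $\PHI(E_-)\ge\PHI(E)$. Hence, by \eqref{submodular},
\[
\PHI(E\cap E_+)\le\PHI(E_+)\le\PHI(E)+\eta\,.
\]
Any $G$ with $G\Delta(E\cap E_+)\cc W$ is again a competitor for $E$, so that $\PHI(G)\ge\PHI(E)\ge\PHI(E\cap E_+)-\eta$. This means that $\dev(E\cap E_+;W)\le\eta$. Finally, $f_+(y-v)=y$ for every $y\in W$, and so $E_+\cap W=(E+v)\cap W$.
\end{proof}

Proposition \ref{prop lower} is proved by compactness. We need the familiar fact that singular points persist in the limit, together with a rigidity lemma.

\begin{lemma}\label{lemma persistence}
Let $E_h\to E$ be as in {\rm (B)}. If $x_h\in\Sigma(E_h)\cap V$ and $x_h\to x$, then $x\in\Sigma(E)\cap V$.
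\end{lemma}

\begin{proof}
Fix $r>0$. For large $h$ we have $B_{x_h,r/2}\subset B_{x,r}$ and, by (A),
\[
\exc^H(E_h,x,r)\ge2^{1-n}\,\exc^H(E_h,x_h,r/2)\ge2^{-n}\e\,.
\]
By (B), $\exc^H(E,x,r)\ge2^{-n}\e$ for a.e.\ $r>0$. Hence $x$ is singular.
\end{proof}

\begin{lemma}\label{lemma rigidity}
Let $E$ be an entire minimizer of $\PHI$ in $H$ such that
\begin{equation}\label{no deviation}
\dev\big(E\cap(E+v);H\cap B_\rho\big)=0\,,\qquad\forall\,v\in V\,,\ \rho>0\,.
\end{equation}
Then $0\notin\Sigma(E)$.
\end{lemma}

\begin{proof}
We are going to find $\nu_0\in\mathbf S^{n-1}$ such that
\begin{equation}\label{one direction}
\nu_E\in\{\nu_0,-\nu_0\}\qquad\text{$\Hm^{n-1}$-a.e.\ on $H\cap\pa^*E$.}
\end{equation}
This implies the lemma. Indeed, as $H$ is convex, \eqref{one direction} shows that $1_E$ agrees a.e.\ in $H$ with a function of $x\cdot\nu_0$. Thus $H\cap\pa^*E$ is the intersection of $H$ with a union of parallel hyperplanes. Only finitely many of these meet $H\cap B_1$, since $E$ has finite perimeter in $B_2$. So, near the origin, $M(E)$ is either empty or the intersection of $\cl(H)$ with a single hyperplane that contains $0$ and meets $H$. In both cases $0\notin\Sigma(E)$.

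\medskip

\noindent{\it Step one}: We show that
\begin{equation}\label{parallel}
\nu_E(x)=\pm\nu_E(y)\qquad\text{whenever $x,y\in H\cap\pa^*E$ and $x-y\in V$.}
\end{equation}
Let $F=E\cap(E+x-y)$. By De Giorgi's blow-up theorem \cite[Theorem 15.5]{Mag12}, as $r\to0^+$,
\[
F^{x,r}=E^{x,r}\cap E^{y,r}\to Z=\{z:z\cdot\nu_E(x)<0\,,\ z\cdot\nu_E(y)<0\}\qquad\text{in $L^1_\loc(\R^n)$.}
\]
By \eqref{no deviation}, $F$ has zero deviation in every ball contained in $H$. By \eqref{scaling} and Lemma \ref{lemma lsc}, $Z$ has zero deviation in every ball. Lemma \ref{lemma wedge} now gives \eqref{parallel}.

In the interior case \eqref{parallel} implies \eqref{one direction}, and the proof is complete. From now on $H=\{x_n>0\}$.

\medskip

\noindent{\it Step two}: We show that if $y\in H\cap R(E)$ and $\nu_E(y)\ne\pm e_n$, then $M(E)$ coincides with a hyperplane near $y$. After a rotation that fixes $e_n$ we have $\nu_E(y)\cdot e_1>0$. Then, near $y$ and up to a null set, $E=\{x_1<u(x_2,\dots,x_n)\}$ for a $C^1$ function $u$ defined on a cube. By \eqref{parallel}, $\nabla u$ depends on $x_n$ only. For $2\le i<n$ we deduce that $\pa_n\pa_iu=\pa_i\pa_nu=0$ in the sense of distributions, so $\pa_iu$ is constant. Since $\nabla u$ depends on $x_n$ only, the weak Euler--Lagrange equation
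\[
\sum_{i=2}^n\pa_i\big(\nabla\Phi(1,-\nabla u)\cdot e_i\big)=0
\]
says that $\nabla\Phi(1,-\nabla u)\cdot e_n$ is constant. The function $t\mapsto\Phi(1,-\pa_2u,\dots,-\pa_{n-1}u,t)$ is strictly convex, so $\pa_nu$ is constant too. Hence $u$ is affine.

\medskip

\noindent{\it Step three}: We prove \eqref{one direction}. The interior case of Theorem \ref{thm main}, applied in the open set $A=\{x_n>0\}$, gives in particular
\begin{equation}\label{interior}
\Hm^{n-2}(H\cap\Sigma(E))=0\,.
\end{equation}
If $\nu_E=\pm e_n$ at every point of $H\cap R(E)$, then \eqref{one direction} holds with $\nu_0=e_n$. Otherwise we pick $x_0\in H\cap R(E)$ with $\nu_0=\nu_E(x_0)\ne\pm e_n$, and set $L=x_0+\nu_0^\perp$. The map $y\mapsto(y-x_0)/|y-x_0|$ is Lipschitz on $L\cap H\cap\Sigma(E)$. By \eqref{interior}, it sends this set to a null subset of the $(n-2)$-dimensional unit sphere of $\nu_0^\perp$. We can therefore find a line in $L$ through $x_0$ which misses $H\cap\Sigma(E)$ and is not parallel to $\pa H$. Let $\gamma$ be the open half-line in which it meets $H$, and let
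\[
\Gamma=\{y\in\gamma\cap R(E):\nu_E(y)=\nu_0\}\,.
\]
The set $\Gamma$ contains $x_0$, and it is open in $\gamma$ by step two. It is also closed in $\gamma$, because $\gamma\cap R(E)=\gamma\cap M(E)$ and $\nu_E$ is continuous on $H\cap R(E)$. Hence $\Gamma=\gamma$. For every $x\in H\cap\pa^*E$ there is $y\in\gamma$ with $y_n=x_n$, and then \eqref{parallel} gives $\nu_E(x)=\pm\nu_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lower}]
Let $\{w_j\}_{j\ge1}$ be dense in $V$. We claim that there is $m\ge1$ such that
\begin{equation}\label{gap}
\sum_{j=1}^m\dev\big(E\cap(E+w_j);H\cap B_m\big)\ge\frac1m
\end{equation}
for every entire minimizer $E$ of $\PHI$ in $H$ with $0\in\Sigma(E)$. If not, for each $m$ there is such a minimizer $E_m$ for which \eqref{gap} fails. By (B) and Lemma \ref{lemma persistence}, a subsequence converges to an entire minimizer $E$ with $0\in\Sigma(E)$. By Lemma \ref{lemma lsc}, $E$ satisfies \eqref{no deviation} for $v=w_j$ and every $j$. Translations are continuous in $L^1_\loc$, so a second application of Lemma \ref{lemma lsc} gives \eqref{no deviation} for all $v\in V$. This contradicts Lemma \ref{lemma rigidity} and proves the claim.

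Now let $E$ be any entire minimizer, $x\in\Sigma(E)\cap V$ and $r>0$. Since $H^{x,r/m}=H$, we may apply \eqref{gap} to $E^{x,r/m}$. By \eqref{scaling}, we obtain the proposition with $v_j=w_j/m$ and $\delta=m^{-n}$.
\end{proof}

Theorem \ref{thm entire} is now proved. We pass to almost-minimizers by the usual blow-up argument, which goes back to Federer and also concludes the proof in \cite{DPM17}.

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\Hm^{n-3}_\infty$ denote Hausdorff content, and suppose that $\Hm^{n-3}(\Sigma_A(E)\cap V)>0$. By the density theorem \cite[2.10.19(2)]{Fed69}, there are $x\in\Sigma_A(E)\cap V$, $c>0$ and $r_h\to0^+$ such that $\Hm^{n-3}_\infty(\Sigma_A(E)\cap V\cap B_{x,r_h})\ge c\,r_h^{n-3}$. In terms of $E_h=E^{x,r_h}$, this reads
\begin{equation}\label{content}
\Hm^{n-3}_\infty(\Sigma(E_h)\cap V\cap B_1)\ge c\,.
\end{equation}
The set $E_h$ is a $(\Lambda r_h,r_0/r_h)$-minimizer in $(A^{x,r_h},H)$ for the integrand $(y,\nu)\mapsto\Phi(x+r_hy,\nu)$, which belongs to $\X(A^{x,r_h}\cap H,\lambda,\ell r_h)$. By (B), a subsequence converges to an entire minimizer $F$ for the integrand $\Phi(x,\cdot)\in\X_*(\lambda)$. By Theorem \ref{thm entire}, $\Sigma(F)\cap V$ is contained in an open set $U$ with $\Hm^{n-3}_\infty(U)<c$. By Lemma \ref{lemma persistence}, $\Sigma(E_h)\cap V\cap B_1\subset U$ for all large $h$ in the subsequence. This contradicts \eqref{content}.
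\end{proof}

\begin{remark}\label{rmk plane}
For $n=2$ the same argument shows that there are no singular points. Indeed, the bound $\theta<\infty$ in the proof of Theorem \ref{thm entire} then forces $N(r)=0$ for small $r$. Thus $\Sigma(E)\cap V=\emptyset$ for entire minimizers and hence, by blow-up and Lemma \ref{lemma persistence}, for almost-minimizers.
\end{remark}

\appendix

\section{Two properties of the deviation from minimality}

The following lemmas are versions of two classical facts: limits of minimizers are minimizers, and corners are not minimizing. See \cite{Giu84,Mag12} for the case of perimeter. In both lemmas $\Phi\in\X_*(\lambda)$.

\begin{lemma}\label{lemma lsc}
Let $F_h$ and $F$ have locally finite perimeter in $\R^n$, with $F_h\to F$ in $L^1_\loc(\R^n)$. Then, for every bounded open set $W$,
\[
\dev(F;W)\le\liminf_{h\to\infty}\dev(F_h;W)\,.
\]
\end{lemma}

\begin{proof}
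Passing to a subsequence, we may assume that the lower limit is a limit and that $\sum_h|(F_h\Delta F)\cap W|<\infty$. Let $F\Delta G\cc W$, and let $\varphi\in C^\infty_c(W)$ be equal to $1$ near $\cl(F\Delta G)$. By Sard's theorem and the coarea formula, we can choose $t\in(0,1)$ so that $U=\{\varphi>t\}$ has smooth boundary, $\pa U$ meets $\pa^*F$ and each $\pa^*F_h$ in an $\Hm^{n-1}$-null set, and
\[
\sigma_h=\Hm^{n-1}\big(\pa U\cap(F_h^{(1)}\Delta F^{(1)})\big)\to0\,.
\]
Here $F^{(1)}$ is the set of points at which $F$ has density one. The set $G_h=(G\cap U)\cup(F_h\setminus U)$ satisfies $G_h\Delta F_h\cc W$. Since $G=F$ near $\pa U$, the perimeter of $G_h$ on $\pa U$ is $\sigma_h$; see \cite[Theorem 16.16]{Mag12}. Therefore
\[
\dev(F_h;W)\ge\PHI(F_h;W)-\PHI(G_h;W)\ge\PHI(F_h;U)-\PHI(G;U)-\lambda\,\sigma_h\,.
\]
As $\Phi$ is convex, $\PHI(\cdot\,;U)$ is lower semicontinuous \cite[Chapter 20]{Mag12}. Hence
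\[
\lim_{h\to\infty}\dev(F_h;W)\ge\PHI(F;U)-\PHI(G;U)=\PHI(F;W)-\PHI(G;W)\,,
\]
and we conclude by taking the supremum over $G$.
\end{proof}

\begin{lemma}\label{lemma wedge}
If $\nu_1,\nu_2\in\mathbf S^{n-1}$, $\nu_1\ne\pm\nu_2$, and $Z=\{z:z\cdot\nu_1<0\,,\ z\cdot\nu_2<0\}$, then $\dev(Z;B_\rho)>0$ for large $\rho$.
\end{lemma}

\begin{proof}
Write $\R^n=\Pi\times\Pi^\perp$, where $\Pi$ is the plane spanned by $\nu_1$ and $\nu_2$. The triangle $T=\{z\in Z\cap\Pi:z\cdot(\nu_1+\nu_2)>-1\}$ has two sides of equal length $a$, with outer normals $\nu_1$ and $\nu_2$. Its third side has length $a\,|\nu_1+\nu_2|$, because the outer normals weighted by the side lengths add up to zero. Let $D_s$ be the ball of radius $s$ about the origin of $\Pi^\perp$. Removing $T\times D_s$ from $Z$ replaces the faces over the first two sides by the face over the third, on which the new set has outer normal $(\nu_1+\nu_2)/|\nu_1+\nu_2|$. It also creates the face $T\times\pa D_s$. The energy thus decreases by at least
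\[
a\,\big(\Phi(\nu_1)+\Phi(\nu_2)-\Phi(\nu_1+\nu_2)\big)\,\Hm^{n-2}(D_s)-C\,s^{n-3}\,,
\]
with $C$ independent of $s$. Since $\Phi$ is one-homogeneous and strictly convex on the segment from $\nu_1$ to $\nu_2$, the factor in parentheses is positive. Hence so is the whole expression when $s$ is large.
\end{proof}

\begin{thebibliography}{DRNY26}

\bibitem[Alm76]{Alm76}
F.~J. Almgren, Jr.
\newblock Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints.
\newblock {\em Mem. Amer. Math. Soc.}, 4(165), 1976.

\bibitem[Bom82]{Bom82}
E.~Bombieri.
\newblock Regularity theory for almost minimal currents.
\newblock {\em Arch. Rational Mech. Anal.}, 78:99--130, 1982.

\bibitem[CSV19]{CSV19}
E.~Cinti, J.~Serra, and E.~Valdinoci.
\newblock Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces.
\newblock {\em J. Differential Geom.}, 112:447--504, 2019.

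\bibitem[DPM15]{DPM15}
G.~De~Philippis and F.~Maggi.
\newblock Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law.
\newblock {\em Arch. Ration. Mech. Anal.}, 216:473--568, 2015.
\newblock arXiv:1402.0549.

\bibitem[DPM17]{DPM17}
G.~De~Philippis and F.~Maggi.
\newblock Dimensional estimates for singular sets in geometric variational problems with free boundaries.
\newblock {\em J. Reine Angew. Math.}, 725:217--234, 2017.
\newblock arXiv:1407.4834.

\bibitem[DR26]{DR26}
A.~De~Rosa.
\newblock Lectures on existence and regularity of anisotropic minimal surfaces.
\newblock Preprint arXiv:2608.10275, 2026.

\bibitem[DRNY26]{DRNY26}
A.~De~Rosa, R.~Neumayer, and H.~Yu.
\newblock Singular set estimates in quasilinear Alt--Caffarelli problems.
\newblock Preprint arXiv:2610.34986, 2026.

\bibitem[DS02]{DS02}
F.~Duzaar and K.~Steffen.
\newblock Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals.
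\newblock {\em J. Reine Angew. Math.}, 546:73--138, 2002.

\bibitem[EG92]{EG92}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure theory and fine properties of functions}.
\newblock CRC Press, Boca Raton, FL, 1992.

\bibitem[Fed69]{Fed69}
H.~Federer.
\newblock {\em Geometric measure theory}.
\newblock Springer-Verlag, New York, 1969.

\bibitem[Giu84]{Giu84}
E.~Giusti.
\newblock {\em Minimal surfaces and functions of bounded variation}.
\newblock Birkh\"auser, Basel, 1984.

\bibitem[Gr{\"u}87]{Gru87}
M.~Gr{\"u}ter.
\newblock Optimal regularity for codimension one minimal surfaces with a free boundary.
\newblock {\em Manuscripta Math.}, 58:295--343, 1987.

\bibitem[Mag12]{Mag12}
F.~Maggi.
\newblock {\em Sets of finite perimeter and geometric variational problems}.
\newblock Cambridge University Press, Cambridge, 2012.

\bibitem[SS82]{SS82}
R.~Schoen and L.~Simon.
\newblock A new proof of the regularity theorem for rectifiable currents which minimize parametric elliptic functionals.
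\newblock {\em Indiana Univ. Math. J.}, 31:415--434, 1982.

\bibitem[SSA77]{SSA77}
R.~Schoen, L.~Simon, and F.~J. Almgren, Jr.
\newblock Regularity and singularity estimates on hypersurfaces minimizing parametric elliptic variational integrals. I, II.
\newblock {\em Acta Math.}, 139:217--265, 1977.

\bibitem[SV13]{SV13}
O.~Savin and E.~Valdinoci.
\newblock Regularity of nonlocal minimal cones in dimension $2$.
\newblock {\em Calc. Var. Partial Differential Equations}, 48:33--39, 2013.
\newblock arXiv:1202.0973.

\end{thebibliography}

\end{document}
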